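\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\lo}[1]{\langle #1\rangle}

\title{Exact spreading speeds for non-monotone semiflows\\ with two limiting systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the region occupied at large times by solutions with compactly supported data, for evolution systems that become translation invariant at both ends of the real line. The two limiting systems are assumed to have spreading speeds, of any signs and not necessarily linearly determined. The system itself needs no comparison principle, no monotone minorant and no linear majorant. We prove that every such solution has exact spreading speeds, and we compute them from the limiting systems and one generalized principal eigenvalue. Under a KPP condition they do not depend on the initial datum. In general the datum selects one of finitely many explicit alternatives, and a single equation can exhibit three different speeds. The theory is applied, for all shifting speeds, to a delayed equation and to cooperative and non-cooperative systems in a shifting habitat.
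\end{abstract}

\section{Introduction}

A model for the questions studied here is the equation
\begin{equation}\label{model}
u_t=u_{xx}+f(x-ct,u),\qquad x\in\R,\ t>0,
\end{equation}
where $c\ge0$, $f(z,0)=0$, and $f(z,\cdot)$ has monostable limits $f_\pm$ as $z\to\pm\infty$. Put $r_\pm=f_\pm'(0)>0$, and let $r_0$ be the generalized principal eigenvalue of $\partial_{zz}+f_u(z,0)$. For KPP nonlinearities, which satisfy $f(z,u)\le f_u(z,0)u$, solutions with compactly supported data spread to the right with speed
\begin{equation}\label{known}
\begin{cases}
2\sqrt{r_+},& c\le 2\sqrt{r_+},\\
c,& 2\sqrt{r_+}\le c\le2\sqrt{r_0},\\
\mu+r_-/\mu,\quad \mu=\min\{\sqrt{r_-},\,\tfrac c2-\sqrt{r_0-r_-}\},& c\ge2\sqrt{r_0}.
\end{cases}
\end{equation}
In the second regime the front is locked to the habitat, and in the third it may be nonlocally pulled. These phenomena go back to Holzer and Scheel \cite{HS} and Girardin and Lam \cite{GL}. Formula \eqref{known} is due to Giletti, Girardin and Matano \cite{GGM} for piecewise constant habitats and to Lam, Nadin and Yu \cite{LNY} for continuous ones.

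Lam and Yu \cite{LY} had earlier treated KPP equations with delay in habitats, such as monotone ones, whose limits alone determine the speed. Recent extensions concern prey-predator systems \cite{Jin}, nonlocal dispersal \cite{TLRX}, and growth rates lying between two time-periodic limits \cite{JW}; see also the survey \cite{LWY}. In these results the speed comes from a scalar linear problem. Without the KPP condition, Bouhours and Giletti \cite{BG} studied a habitat with one hostile end. They found that survival depends on the datum when $c$ lies between the linear and the nonlinear speed of the favourable end.

The dynamical systems approach to spreading began with Weinberger \cite{W} and was developed for monotone semiflows in \cite{LZ07,LZ10}. Yi and Zhao \cite{YZ20,YZ,YZ25} extended it to maps $Q$ that are only asymptotically translation invariant. Our starting point is \cite{YZ}, where $Q$ need not be monotone and has two limits $Q_\pm$, which spread along the rays $x=sn$ with $s$ in intervals $(a_\pm,b_\pm)$. Suppose that $a_-<0<b_+$. Using monotone subhomogeneous minorants, \cite[Theorem 3.5]{YZ} proves convergence to the positive states for
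\[
s\in(a_-,\min\{0,b_-\})\cup(\max\{0,a_+\},b_+).
\]
Using linear majorants, \cite[Theorem 3.6]{YZ} proves annihilation outside an interval containing $0$. These bounds leave a gap whenever $b_-<0$ or $a_+>0$. For \eqref{model}, they give neither the second nor the third line of \eqref{known}.

The aim of this paper is to close that gap for every position of the two intervals, without minorants or majorants. We show that the exponential rate of an orbit near $x=0$ exists and is either $0$ or an explicit number $\gamma^*\le0$ (Theorem \ref{rate}). We then find the exact spreading set in terms of this rate (Theorem \ref{main}). For a shifting habitat, the conclusion is that the rightward speed always exists and equals $c_+^*$, $c$, or
\begin{equation}\label{chat}
\hat c=\min\Big\{c,\ \max\Big\{c_-^*,\ \inf_{\mu>0}\frac{\max\{\kappa_c+c\mu,\lambda_-(\mu)\}}{\mu}\Big\}\Big\}.
\end{equation}
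Here $c_\pm^*$ are the nonlinear spreading speeds of the limiting equations, $\lambda_-$ is the dispersion relation of the left one, and $\kappa_c$ is the generalized principal eigenvalue in the moving frame. All three values can occur for one equation (Proposition \ref{three}). Thus no formula independent of the datum exists in this generality.

Two estimates replace the comparison principle. The first is a Harnack inequality along orbits (Lemma \ref{harnack}). It allows us to propagate lower bounds along broken lines, which are the optimal paths familiar from the Hamilton--Jacobi method \cite{ES,LNY}. The second is a bound for the nonlinear limiting maps in exponentially weighted norms (Proposition \ref{disp}). We also borrow the exponential tilting of Cram\'er's theorem, the sliding method \cite{BN}, and the idea that fronts of non-minimal speed decay slowly (see \cite{Ha}).

We do require differentiability at zero, compactness and strong positivity. Our abstract hypotheses therefore do not follow from those of \cite{YZ}, although they cover both classes of equations considered there. Fixed points and forced waves are not discussed.

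Section 2 contains the assumptions and the study of the linear and limiting systems. The main theorems are proved in Section 3 and transferred to continuous time in Section 4. Section 5 gives the applications.

\section{Preliminaries}

Let $M$ be a compact metric space and $Y=C(M,\R^N)$, with the maximum norm $|\cdot|$ and the componentwise order. We write $\xi\gg0$ if every component of $\xi$ is positive on $M$. Let $\mathcal C$ be the space of continuous functions $\varphi:\R\to Y$ of at most exponential growth, with locally uniform convergence. Here $\varphi\gg0$ means that $\varphi(x)\gg0$ for all $x$. Real numbers and elements of $Y$ are regarded as constant functions. Fix $B\in Y$ with $B\gg0$, and set
\begin{gather*}
C_B=\{\varphi\in\mathcal C:0\le\varphi\le B\},\qquad T_y\varphi=\varphi(\cdot-y),\qquad h(x)=(1-|x|)^+,\\
\|\varphi\|_{x,m}=\sup_y e^{-m|x-y|}|\varphi(y)|,\qquad
\lo{\varphi}_x=\max\{\alpha\in\R:\varphi\ge\alpha\text{ on }[x-2,x+2]\}.
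\end{gather*}
For a weight $w>0$ let $\|\varphi\|_w=\sup|\varphi|/w$, written $\|\varphi\|_{(\mu)}$ when $w=e^{-\mu x}$. If $\varphi\ge0$ and $|x-y|\le1$, then $\varphi\ge\lo\varphi_yT_xh$. Moreover,
\begin{equation}\label{tail}
\|\varphi\|_{y,m}\le e^{m|x-y|}\|\varphi\|_{x,m},\qquad
\|\varphi\|_{x,m+1}\le e^{-R}\|\varphi\|_{x,m}\ \text{ if $\varphi=0$ on $[x-R,x+R]$}.
\end{equation}
The letters $K$ and $\beta$ denote positive constants that may change from line to line.

We are given maps $Q,Q_\pm:C_B\to C_B$ with $Q0=0$, and positive linear operators $L,L_\pm$ on $\mathcal C$. The maps $Q_\pm$ and $L_\pm$ commute with translations. In the following assumptions, the arguments of $Q$ range over $C_B$ and those of $L$ over $\mathcal C$.
\begin{itemize}
\item[\bf(A1)] For each $m>0$ there is $K_m$ such that $|Q\varphi(x)-Q\psi(x)|\le K_m\|\varphi-\psi\|_{x,m}$ and $|L\varphi(x)|\le K_m\|\varphi\|_{x,m}$. The sets $Q[C_B]$ and $L[C_B]$ are uniformly equicontinuous on $M\times\R$.
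\item[\bf(A2)] For all $m,\eps>0$ there is $R$ such that $|Q\varphi(x)-Q_\pm\varphi(x)|$ and $|L\varphi(x)-L_\pm\varphi(x)|$ are at most $\eps\|\varphi\|_{x,m}$ for $\pm x\ge R$.
\item[\bf(A3)] For all $m,\eps>0$ there is $\delta>0$ such that $|Q\varphi(x)-L\varphi(x)|\le\eps\|\varphi\|_{x,m}$ whenever $\|\varphi\|_\infty\le\delta$.
\item[\bf(A4)] (i) For each $V>0$ there is $\beta_V\in(0,1)$ such that $\lo{Q\varphi}_y\ge\beta_V\alpha$ whenever $\varphi\ge\alpha T_xh$, $\alpha\ge0$ and $|x-y|\le V$.

(ii) $Q$, $Q_\pm$ and $L_\pm$ send nonzero nonnegative functions to functions $\gg0$. If $\varphi\ge0$ and $L\varphi\ne0$, then $L\varphi\gg0$.
\end{itemize}

\begin{lemma}\label{basic}
The following hold for $(Q,L)$ and for $(Q_\pm,L_\pm)$.
\begin{itemize}
\item[\rm(i)] {\bf(A1)}, {\bf(A3)} and {\bf(A4)}{\rm(i)} are satisfied, and $\lo{LT_xh}_y\ge\beta_V$ for $|x-y|\le V$.
\item[\rm(ii)] The inequalities in {\bf(A1)} and {\bf(A2)} hold for $k$-th iterates, with constants depending on $k$.
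\item[\rm(iii)] For all $k,m,\eps$ there are $\delta,R>0$ such that $|Q^k\varphi(x)-L^k\varphi(x)|\le\eps\|\varphi\|_{x,m}$ whenever $|\varphi|\le\delta$ on $[x-R,x+R]$.
\item[\rm(iv)] $Q$ is continuous on $C_B$ and $L$ is continuous on $\{\|\varphi\|_{0,m}\le1\}$. The functions $T_{-y}LT_y\varphi$ with $y\in\R$ and $\|\varphi\|_{0,m}\le1$ form a precompact set.
\end{itemize}
\end{lemma}

\begin{proof}
(i) By (A2), $T_{-y}QT_y\varphi\to Q_\pm\varphi$ and $T_{-y}LT_y\varphi\to L_\pm\varphi$ as $y\to\pm\infty$. By (A3), $LT_xh=\lim_{\alpha\downarrow0}Q[\alpha T_xh]/\alpha$. The inequalities pass to these limits.

(ii) By \eqref{tail}, if $|\psi(y)|\le K\|\varphi\|_{y,m}$ for all $y$, then $\|\psi\|_{x,m}\le K\|\varphi\|_{x,m}$. This gives (A1) for iterates. If (A2) holds for the $k$-th iterates with constant $R$, then for $x\ge R$,
\[
\|Q^k\varphi-Q_+^k\varphi\|_{x,m+1}\le\max\{\eps,2K_m^ke^{R-x}\}\|\varphi\|_{x,m}.
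\]
The case $k+1$ now follows from (A1) and (A2). The other cases are the same.

(iii) When $\|\varphi\|_\infty$ is small, use $Q^k-L^k=\sum_{i<k}L^{k-1-i}(Q-L)Q^i$. In general, apply this to $\psi=\min\{\varphi,\delta\}$, and use (ii) with $\|\varphi-\psi\|_{x,m+1}\le e^{-R}\|\varphi\|_{x,m}$.

(iv) Cut $\varphi$ off outside a large interval, and use (A1) and \eqref{tail}.
\end{proof}

For $\mu\in\R$, the operator $\zeta\mapsto L_\pm[e^{-\mu x}\zeta](0)$ on $Y$ is compact and strongly positive. By (A1) it is analytic in $\mu$. The Krein--Rutman theorem and the perturbation theory of simple eigenvalues give smooth functions $\Lambda_\pm$ and elements $\zeta^\pm_\mu\gg0$ with
\[
L_\pm[e^{-\mu x}\zeta^\pm_\mu]=e^{\Lambda_\pm(\mu)}e^{-\mu x}\zeta^\pm_\mu .
\]
By H\"older's inequality, $\Lambda_\pm$ is convex. Lemma \ref{basic}(i) gives $\Lambda_\pm(\mu)\ge|\mu|(V-1)+\log\beta_V$ for every $V$. Hence $\Lambda_\pm$ is superlinear and $\Lambda_\pm'$ takes every real value. We assume that zero is unstable for both limits:
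\begin{itemize}
\item[\bf(A5)] $\Lambda_\pm(0)>0$.
\end{itemize}
Define
\[
G_\pm(s)=\min_\mu\{\Lambda_\pm(\mu)-\mu s\},\qquad a^0_\pm=\max_{\mu<0}\frac{\Lambda_\pm(\mu)}\mu,\qquad b^0_\pm=\min_{\mu>0}\frac{\Lambda_\pm(\mu)}\mu .
\]
The function $G_\pm$ is concave and continuous. It is positive exactly on $(a^0_\pm,b^0_\pm)$, and this interval contains $\Lambda_\pm'(0)$. The positive sequence $\lo{L^nh}_0$ is supermultiplicative, so we may define
\[
\kappa=\lim_{n\to\infty}\frac1n\log\lo{L^nh}_0 .
\]

\begin{lemma}\label{LD}
For every $s$, $\lim_n\frac1n\log\lo{L_\pm^nh}_{ns}\ge G_\pm(s)$. Moreover, $\kappa\ge G_\pm(0)=\min\Lambda_\pm$.
\end{lemma}

\begin{proof}
The limit exists by supermultiplicativity. We drop the sign from $\Lambda$, $G$ and $\zeta$. Choose $\mu$ with $\Lambda'(\mu)=s$, and replace $L_\pm$ by $\psi\mapsto e^{-G(s)+\mu x}\,T_{-s}L_\pm[e^{-\mu x}\psi]$. This reduces the first claim to the case $s=\Lambda(0)=\Lambda'(0)=0$.

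By strong positivity, there is $\beta\in(0,1)$ with $L_\pm^jh\ge\beta^j$ on $[-j,j]$ for all $j\ge1$. Given $\eps>0$, take $\eta>0$ with $\Lambda(\eta),\Lambda(-\eta)\le\eps\eta/2$, and normalize so that $\zeta_0\le1\le\zeta_{\eta},\zeta_{-\eta}$. Put $j=\lceil\eps n\rceil$ and
\[
\psi=\zeta_0-e^{-\eta j}\big(e^{-\eta x}\zeta_\eta+e^{\eta x}\zeta_{-\eta}\big).
\]
Then $\psi\le1$, and $\psi\le0$ for $|x|\ge j$. Hence $L_\pm^jh\ge\beta^j\psi$. For large $n$ we have $L_\pm^n\psi\ge\zeta_0/2$ on $[-2,2]$, so $L_\pm^{n+j}h\ge\beta^j\zeta_0/2$ there. The limit is therefore at least $\eps\log\beta$, and $\eps$ is arbitrary.

Now let $g<G_\pm(0)$. By the first part and Lemma \ref{basic}(ii), there are $k$ and $y$ with $\lo{L^kT_yh}_y\ge e^{kg}$. Lemma \ref{basic}(i) gives $\lo{L^{jk+2}h}_0\ge\beta e^{jkg}$ for all $j$. Thus $\kappa\ge g$.
\end{proof}

Given $\mu_+,\mu_-\in\R$, we shall use the weight
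\begin{equation}\label{weight}
w(x)=e^{-\mu_\pm x}\quad\text{for }\pm x\ge0 .
\end{equation}
It satisfies $\|\varphi\|_{x,m}\le\|\varphi\|_w\,w(x)$ when $m\ge\max|\mu_\pm|$.

\begin{lemma}\label{radius}
The spectral radius $r$ of $L$ in the norm $\|\cdot\|_w$ satisfies
\[
\log r\le\max\{\kappa,\Lambda_+(\mu_+),\Lambda_-(\mu_-)\}.
\]
\end{lemma}

\begin{proof}
Suppose that $e^{\Lambda_\pm(\mu_\pm)}<\lambda'<r$ for both signs. We must show that $\log r\le\kappa$. Choose $p\gg0$ equal to $e^{-\mu_\pm x}\zeta^\pm_{\mu_\pm}$ for $\pm x\ge1$. Define $q$ in the same way with the exponents $\mu_\pm\mp\eta$, so that $q/p\to\infty$ as $|x|\to\infty$. If $\eta>0$ is small, then (A1), (A2) and \eqref{tail} give $R$ such that $Lp\le\lambda'p$ and $Lq\le\lambda'q$ for $|x|\ge R$.

For $\lambda>r$ let $v_\lambda=(\lambda-L)^{-1}p\ge p/\lambda$, and let $t_\lambda$ be the least number with $v_\lambda\le t_\lambda p$. Then $Lv_\lambda\le(\lambda-1/t_\lambda)v_\lambda$, so $t_\lambda\ge1/(\lambda-r)$. The function $\hat v=v_\lambda/t_\lambda$ solves $\lambda\hat v=L\hat v+p/t_\lambda$. Hence $\lambda\hat v\le(\lambda'+1/t_\lambda)p$ for $|x|\ge R$. When $\lambda$ is close to $r$, some component of $\hat v$ must therefore touch $p$ in $[-R,R]$. Letting $\lambda\downarrow r$ and using Lemma \ref{basic}(iv), we obtain $v\ne0$ with $0\le v\le p$ and $Lv=rv$. By (A4), $v\gg0$.

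Let $\lambda\in(\lambda',r)$. For small $t>0$ we have $(r-\lambda)v\ge tLq$ on $[-R,R]$, and hence $L(v-tq)\ge\lambda(v-tq)$ on all of $\R$. The function $\psi=(v-tq)^+$ has compact support and satisfies $L\psi\ge\lambda\psi$. Also $\lo\psi_0>0$ if $t$ is small. Since $Lh\ge\beta\psi$, we get $\kappa\ge\log\lambda$.
\end{proof}

Lemmas \ref{LD} and \ref{radius} show that $e^\kappa=\inf\{\lambda:Lp\le\lambda p\text{ for some }p\in\mathcal C,\ p\gg0\}$. Thus $e^\kappa$ is the generalized principal eigenvalue of $L$.

Our last assumption says that the limiting maps have spreading speeds in a uniform sense.
\begin{itemize}
\item[\bf(SS)] There are real numbers $a_\pm<b_\pm$ with the following properties.

(i) For each $s\in(a_\pm,b_\pm)\setminus(a_\pm^0,b_\pm^0)$ and each sufficiently small $\delta>0$, there is $k$ such that $\lo{Q_\pm^k\varphi}_{ks}\ge2\delta$ whenever $\delta h\le\varphi\in C_B$.

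(ii) For each $c>b_\pm$ there is $\mu>0$, and for each $c<a_\pm$ there is $\mu<0$, such that for some $K$,
\begin{equation}\label{front}
\|Q_\pm^n\varphi\|_{(\mu)}\le Ke^{c\mu n}\|\varphi\|_{(\mu)}\qquad\text{for all }n\ge0,\ \varphi\in C_B .
\end{equation}
\end{itemize}
Applied to small compactly supported functions, \eqref{front} passes to $L_\pm$, and so it implies $\Lambda_\pm(\mu)\le c\mu$. Hence $a_\pm\le a^0_\pm$ and $b_\pm\ge b_\pm^0$. We put
\[
H_\pm(\mu)=\max\{\Lambda_\pm(\mu),\,a_\pm\mu,\,b_\pm\mu\}.
\]
The following Liouville property is not a standing assumption. It is used only to identify the state behind the fronts.
\begin{itemize}
\item[\bf(LP)] There is $r_\pm^*\in Y$ such that the constant $r^*_\pm$ is the only two-sided orbit of $Q_\pm$ in $C_B$ that is bounded below by a positive number.
\end{itemize}

In the rest of this section, $P$ denotes $Q_+$ or $Q_-$, and we drop the sign from $\Lambda$, $G$, $H$, $a$ and $b$. We treat $\mu>0$, since the case $\mu<0$ follows by reflection. Replacing $P$ by $T_{-c}P$ replaces $\Lambda(\mu)$ by $\Lambda(\mu)-c\mu$ and lowers all speeds by $c$. We use this to reduce to $c=0$.

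\begin{lemma}\label{ancient}
Let $\mu>0$ and $\Lambda(\mu)<c\mu$, and suppose that \eqref{front} fails for every $K$. Then $P$ has an orbit $(v_n)_{n\le0}$ with $v_0\ne0$ such that $\sup_{n\le0}e^{-c\nu n}\|v_n\|_{(\nu)}<\infty$ for every $\nu>0$ with $\Lambda(\nu)<c\nu$.
\end{lemma}

\begin{proof}
We may take $c=0$. For each $j$, stop a suitable orbit at the first time its norm exceeds $j$ times its initial norm, and translate it. We obtain orbit segments $(v^j_n)_{-n_j\le n\le0}$ with $\|v_n^j\|_{(\mu)}\le1=\|v^j_0\|_{(\mu)}$. By (A1), $n_j\to\infty$.

Let $\nu>\mu$ with $\Lambda(\nu)<0$. Choose $k$ such that $L_\pm^k$ maps each of $e^{-\mu x}$ and $e^{-\nu x}$ below one eighth of itself. By Lemma \ref{basic}(iii) there is $R$ such that
\[
P^k\psi(x)\le L_\pm^k\psi(x)+\tfrac18\|\psi\|_{x,\nu}\qquad\text{for }x\ge R,\ \|\psi\|_{(\mu)}\le1 .
\]
For $x\le R$ we have $P^k\psi\le Ae^{-\nu x}$ with $A=|B|e^{\nu R}$. Induction in steps of length $k$ gives
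\[
v_n^j\le Ae^{-\nu x}+4^{-\lfloor(n+n_j)/k\rfloor}e^{-\mu x}.
\]
For large $j$, the supremum defining $\|v_0^j\|_{(\mu)}$ is therefore attained in a fixed bounded interval. By equicontinuity, a subsequence converges to an orbit $(v_n)$ with $v_0\neq0$. This orbit satisfies the required bound for $\nu>\mu$. For $\nu\le\mu$ the bound follows from $v_n\le\min\{B,e^{-\mu x}\}$.
\end{proof}

\begin{prop}\label{disp}
Assume {\bf(SS)}. If $\mu\ne0$ and $g>H(\mu)$, then there is $K$ such that $\|P^n\varphi\|_{(\mu)}\le Ke^{gn}\|\varphi\|_{(\mu)}$ for all $n\ge0$ and $\varphi\in C_B$.
\end{prop}

\begin{proof}
Let $\mu>0$ and $c=g/\mu$, so that $c>b$ and $\Lambda(\mu)<c\mu$. If the claim fails, take $(v_n)$ from Lemma \ref{ancient}. Choose $c'\in(b,c)$, and let $\nu$ be the exponent that (SS)(ii) assigns to $c'$. Then $\Lambda(\nu)\le c'\nu<c\nu$. Hence
\[
\|v_0\|_{(\nu)}\le Ke^{c'\nu n}\|v_{-n}\|_{(\nu)}\le Ke^{(c'-c)\nu n}\to0,
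\]
which contradicts $v_0\ne0$.
\end{proof}

Assumption (SS) holds in the two standard situations.

\begin{prop}\label{suff}
The map $P=Q_\pm$ satisfies {\bf(SS)} in each of the following cases.
\begin{itemize}
\item[\bf(K)] $P\le L_\pm$ on $C_B$. Then $a=a^0$ and $b=b^0$.
\item[\bf(M)] $P$ is monotone, and there is $r^*\gg0$ in $Y$ such that $P^n\xi\to r^*$ for all nonzero $\xi\in Y\cap C_B$. Moreover, $r^*$ is linearly stable in this sense: for some $k$ and $\eta>0$, $|P^k\varphi(0)-P^k\psi(0)|\le\frac12\|\varphi-\psi\|_\infty$ whenever $\|\varphi-r^*\|_{0,1}\le\eta$ and $\|\psi-r^*\|_{0,1}\le\eta$. Then $-a$ and $b$ are the leftward and rightward spreading speeds of $P$, and {\bf(LP)} holds.
\end{itemize}
\end{prop}

\begin{proof}
In case (K), condition (i) is empty, and (ii) holds with the exponents that realize $a^0$ and $b^0$.

In case (M), property (LP) follows by squeezing an orbit between $P^n\delta$ and $P^nB$. On $C_{r^*}$, the map $P$ is monotone, translation invariant, continuous, compact and monostable. For such maps, the theory of Liang and Zhao \cite{LZ10} (see also \cite{W,LZ07}) provides $a$ and $b$, possibly infinite, with the following properties.
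\begin{itemize}
\item[(a)] For each $c>b$ there is a nonincreasing $W\in C_{r^*}$ with $PW=T_cW$, $W(-\infty)=r^*$ and $W(+\infty)=0$. The symmetric statement holds for $c<a$.
\item[(b)] If $a<s<b$ and $\delta>0$, then there is $R$ such that $T_{-ns}P^n\varphi\to r^*$ whenever $\varphi\in C_{r^*}$ and $\varphi\ge\delta$ on an interval of length $R$.
\end{itemize}
By monotonicity and Lemmas \ref{basic}(iii) and \ref{LD}, for $g<G(\sigma)$ there are $k_0$ and $\delta_0>0$ with
\begin{equation}\label{mono}
\lo{P^{k_0}\varphi}_{x+k_0\sigma}\ge e^{k_0g}\min\{\lo\varphi_x,\delta_0\}\qquad(\varphi\in C_B,\ x\in\R).
\end{equation}
Iterating this with $\varphi=W$, $g=0$ and $\sigma\in(a^0,b^0)$ shows that $b\ge b^0$. Similarly $a\le a^0$. The numbers $a$ and $b$ are finite by (b), because $\|P\varphi\|_{(\pm1)}\le K_1\|\varphi\|_{(\pm1)}$.

Now use \eqref{mono} with $g>0$. Since $P[\delta h]\gg0$, for every $R$ some iterate of $\delta h$ is at least $\delta_0$ on an interval of length $R$. By (b) and monotonicity, (SS)(i) follows.

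For (SS)(ii), let $c>b$ and choose $\mu>0$ with $\Lambda(\mu)<c\mu$. We may take $c=0$. Suppose that \eqref{front} fails, and let $(v_n)$ be given by Lemma \ref{ancient}. Since $v_n\le P^jB$ for all $j$, we have $v_n\le r^*$. Take $\nu$ slightly below the largest zero of $\Lambda$, so that $b\nu<\Lambda(\nu)<0<\Lambda'(\nu)$. Let $W$ be the wave with a speed $c'\in(b,\Lambda(\nu)/\nu)$.

For $\sigma=\Lambda'(\nu)$ we have $G(\sigma)>-\nu(\sigma-c')$. Hence \eqref{mono} gives
\[
\lo W_{x+k_0(\sigma-c')}\ge e^{-\nu k_0(\sigma-c')}\min\{\lo W_x,\delta_0\}.
\]
It follows that $W\ge\beta e^{-\nu x}$ for $x\ge0$, whereas $v_n\le Ke^{-\nu x}$ for all $n\le 0$. Choose $R$ such that $\|W-r^*\|_{x,1}\le\eta$ for $x\le-R$. Then choose $\ell$ so large that $v_n\le U:=T_\ell W$ on $[\ell-R,\infty)$ for all $n$.

Let $D=\sup_n\|(v_n-U)^+\|_\infty$. For $x\le\ell-R$, apply the stability condition at $x$ to $U$ and $\psi=\max\{v_{n-k},U\}$. Since $c'<0$, we get
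\[
v_n(x)\le P^k\psi(x)\le P^kU(x)+D/2\le U(x)+D/2 .
\]
Thus $D=0$. But then $v_0\le P^nU=T_{nc'}U\to0$, a contradiction.
\end{proof}

\section{Discrete-time semiflows}

Throughout this section, (A1)--(A5) and (SS) hold. We fix $\varphi\in C_B\setminus\{0\}$ with compact support and put $u_n=Q^n\varphi$. Constants may depend on $\varphi$. We say that the orbit \emph{escapes to $\pm\infty$} if
\[
\limsup_{x\to\pm\infty}\ \sup_n|u_n(x)|>0 .
\]
Every statement about the right half-line has a mirror image, which we use without comment.

\subsection{Unilateral estimates}

For $m>0$ and $n\ge1$, let $A_n(x)=\max_ye^{-m|x-y|}\lo{u_n}_y$. By (A4),
\begin{equation}\label{crude}
\lo{u_{n+j}}_y\ge\beta_V^j\lo{u_n}_x>0\quad\text{and}\quad A_{n+j}(y)\ge\beta_V^jA_n(x)\qquad\text{if }|x-y|\le Vj .
\end{equation}
A maximizer for $A_n(x)$ lies within distance $m^{-1}\log(|B|/A_n(x))$ of $x$. So a positive lower bound for $A_n(x)$ gives one for $\lo{u_{n+1}}_x$.

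\begin{lemma}\label{harnack}
{\rm(i)} For all $m,\eps>0$ there is $K_\eps$ such that
\[
|Q^2\psi(x)|\le\eps\|\psi\|_{x,m}+K_\eps\lo{Q^2\psi}_x\qquad(\psi\in C_B,\ x\in\R).
\]
In particular, a positive lower bound for $|Q^2\psi(x)|$ gives one for $\lo{Q^2\psi}_x$.

{\rm(ii)} For each $m>0$ there is $K$ such that $\|u_n\|_{x,m}\le KA_n(x)$ for all $n\ge1$ and $x\in\R$.
\end{lemma}

\begin{proof}
(i) Otherwise there are $\psi_j$ and $x_j$ with $|Q^2\psi_j(x_j)|>\eps t_j+j\lo{Q^2\psi_j}_{x_j}$, where $t_j=\|\psi_j\|_{x_j,m}$. We may assume that $t_j\to t\ge0$ and $x_j\to\bar x\in[-\infty,\infty]$. Let $(\hat Q,\hat L)$ be the translate of $(Q,L)$ by $\bar x$, or $(Q_\pm,L_\pm)$ if $\bar x=\pm\infty$.

If $t>0$, then along a subsequence $T_{-x_j}Q\psi_j\to\psi$ and $T_{-x_j}Q^2\psi_j\to\hat Q\psi$. If $t=0$, then by Lemma \ref{basic}, along a subsequence $T_{-x_j}L\psi_j/t_j\to\psi$ and $T_{-x_j}Q^2\psi_j/t_j\to\hat L\psi$. In both cases the second limit $\chi$ satisfies $\chi(0)\ne0$ and $\lo\chi_0=0$. This contradicts (A4)(ii).

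(ii) Let $\Theta_n=\sup_x\|u_n\|_{x,m}/A_n(x)$. Both $\Theta_1$ and $\Theta_2$ are finite, because $\|u_n\|_{x,m}\le KK_m^ne^{-m|x|}$ and $A_n(x)\ge\lo{u_n}_0e^{-m|x|}$. By (i) and \eqref{tail},
\[
\|u_{n+2}\|_{x,m}\le\eps\|u_n\|_{x,m}+K_\eps A_{n+2}(x).
\]
Since $A_{n+2}\ge\beta_1^2A_n$, the choice $\eps=\beta_1^2/2$ gives $\Theta_{n+2}\le\frac12\Theta_n+K_\eps$.
\end{proof}

\begin{lemma}\label{move}
Suppose that either {\rm(a)} $g<G_+(\sigma)$, or {\rm(b)} $\sigma=0$ and $g<\kappa$. For every large $m$ there are $R,\beta>0$ such that
\[
A_{n+j}(x+j\sigma)\ge\beta\min\{e^{jg}A_n(x),1\}\qquad(n\ge1,\ j\ge0),
\]
provided that $x,\,x+j\sigma\ge R$ in case {\rm(a)}, and $x=0$ in case {\rm(b)}.
\end{lemma}

\begin{proof}
By Lemmas \ref{LD} and \ref{basic}(ii), or by the definition of $\kappa$, there are $k$ and $R$ such that $\lo{L^kT_xh}_{x+k\sigma}\ge2e^{kg}$ for all admissible $x$. Put $V=|\sigma|+1$ and let $m\ge g-\log\beta_V$. Let $y$ be a maximizer for $A_n(x)$.

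If $|x-y|\ge1$, apply \eqref{crude} from $y$ to $y+\sigma+\operatorname{sgn}(x-y)$. This gives
\[
A_{n+1}(x+\sigma)\ge\beta_Ve^mA_n(x)\ge e^gA_n(x).
\]
If $|x-y|<1$, then $u_n\ge A_n(x)T_xh$. By Lemmas \ref{harnack}(ii) and \ref{basic}(iii), there is $\delta\in(0,|B|)$ such that, when $A_n(x)\le\delta$,
\[
u_{n+k}\ge L^ku_n-e^{kg}A_n(x)\ge e^{kg}A_n(x)\quad\text{on }[x+k\sigma-2,\,x+k\sigma+2].
\]
Finally, if $A_n(x)>\delta$, then $A_{n+1}(x+\sigma)\ge\beta_V\delta$.

Thus in every case $A_{n+i}(x+i\sigma)\ge\min\{e^{ig}A_n(x),\beta_V\delta\}$ for some $i\in\{1,k\}$. Iterate this until fewer than $k$ steps remain, and finish with \eqref{crude}. When $g<0$, use also that $A_n\le|B|$.
\end{proof}

We now introduce the lower rate function
\[
\Phi(s)=\liminf_{n\to\infty,\ x/n\to s}\frac1n\log\lo{u_n}_x\le0 .
\]

\begin{lemma}\label{Phi}
The function $\Phi$ is finite and continuous, and has the following properties.
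\begin{itemize}
\item[\rm(i)] Let $g\le0$ and $0<\eta<1/4$. Suppose that for every large $n$ there is $(n',y)$ with $|n'-n|\le\eta n$, $|y-sn|\le\eta n$ and $\lo{u_{n'}}_y\ge e^{gn}$. Then $\Phi(s)\ge g-K\eta$, where $K$ depends only on a bound for $|s|$.
\item[\rm(ii)] $\Phi(0)\ge\min\{0,\kappa\}$. For distinct $s,s_1\ge0$,
\begin{equation}\label{legs}
\Phi(s)\ge\min\Big\{0,\ \min_\mu\big[\max\{\Phi(s_1)+\mu s_1,\Lambda_+(\mu)\}-\mu s\big]\Big\}.
\end{equation}
\item[\rm(iii)] If $b_+^0>0$, the orbit escapes to $+\infty$. If it escapes to $+\infty$ and $b_+>0$, then $\Phi=0$ on $[\max\{0,a_+\},b_+]$.
\item[\rm(iv)] If $\Phi=0$ on an open interval $I\subset(0,\infty)$, then $\liminf_n\min_{x\in nJ}\lo{u_n}_x>0$ for every compact $J\subset I$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Let $x/\bar n\to s$, and use the hypothesis with $n=\lfloor(1-3\eta)\bar n\rfloor$. For large $\bar n$ we have $2\eta\bar n\le\bar n-n'\le4\eta\bar n+1$ and $|x-y|\le(3|s|+2)\eta\bar n$. Now apply \eqref{crude} with $V=2|s|+1$. Finiteness of $\Phi$ also follows from \eqref{crude}. Taking $(n',y)=(n,s'n)$ shows that $\Phi$ is locally Lipschitz.

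(ii) We first prove that if $s=\theta s_1+(1-\theta)\sigma$ with $0\le\theta<1$ and $s,s_1\ge0$, then
\begin{equation}\label{theta}
\Phi(s)\ge\min\{0,\ \theta\Phi(s_1)+(1-\theta)G_+(\sigma)\}.
\end{equation}
By continuity we may assume that $s,s_1,\theta>0$. Let $g<G_+(\sigma)$ and $g_1=\min\{0,\theta\Phi(s_1)+(1-\theta)g\}$. Apply Lemma \ref{move} from time $\lfloor\theta n\rfloor$ to time $n$, along the line of slope $\sigma$ that ends at $sn$. This gives $A_n(sn)\ge e^{g_1n-o(n)}$. A maximizer $y$ then satisfies $\lo{u_n}_y\ge e^{g_1n-o(n)}$ and $|y-sn|\le|g_1|n/m+o(n)$. Using (i), and letting $m\to\infty$ and $g\uparrow G_+(\sigma)$, we obtain \eqref{theta}. The same argument with case (b) of Lemma \ref{move} gives $\Phi(0)\ge\min\{0,\kappa\}$.

Now let $\mu$ minimize the convex function in square brackets in \eqref{legs}. Zero belongs to its subdifferential at $\mu$, so $s=\theta s_1+(1-\theta)\Lambda_+'(\mu)$ for some $\theta\in[0,1]$. Here a weight is positive only if the corresponding term attains the maximum. Since $s\ne s_1$, we have $\theta<1$. For $\sigma=\Lambda_+'(\mu)$, the number $\theta\Phi(s_1)+(1-\theta)G_+(\sigma)$ equals the minimum value. This proves \eqref{legs}.

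(iii) If $b_+^0>0$, apply Lemma \ref{move} with $g=0$ and a positive $\sigma\in(a^0_+,b^0_+)$ to see that the orbit escapes. By \eqref{theta} with $\theta=0$, $\Phi(s)=0$ for all $s\ge0$ in $(a_+^0,b_+^0)$.

Let $s\ge0$ belong to $(a_+,b_+)\setminus(a_+^0,b_+^0)$. By (SS)(i) and Lemma \ref{basic}(ii), for each small $\delta$ there are $k$ and $R$, independent of $\varphi$, such that
\begin{equation}\label{nonlin}
\lo{u_n}_x\ge\delta,\ x\ge R\quad\Longrightarrow\quad\lo{u_{n+jk}}_{x+jks}\ge\delta\ \text{ for all }j\ge0 .
\end{equation}
If the orbit escapes, Lemma \ref{harnack}(i) shows that, for small $\delta$, the premise holds at some $(n,x)$. Hence $\Phi(s)=0$ by (i). The endpoints follow by continuity.

(iv) Fix $\sigma$ and $g$ with $0<g<G_+(\sigma)$. Let $x/n\to s\in J$ and $j=\lfloor\eta n\rfloor$. If $\eta$ is small, then $A_{n-1-j}(x-j\sigma)\ge e^{-o(n)}$. Lemma \ref{move} gives $A_{n-1}(x)\ge\beta$ for large $n$, with $\beta$ independent of $s$. This bounds $\lo{u_n}_x$ from below.
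\end{proof}

We turn to upper bounds.

\begin{lemma}\label{upper}
Let $\mu\ne0$ and $g>H_+(\mu)$.
\begin{itemize}
\item[\rm(i)] Let $w$ be a weight \eqref{weight} with $\mu_+=\mu$. For every large $k$ there is $R$ such that $|Q^k\psi(x)|\le e^{kg}\|\psi\|_w\,w(x)$ for all $x\ge R$ and $\psi\in C_B$.
\item[\rm(ii)] Suppose that $\|u_n\|_{0,m}\le Ke^{gn}$ for some $m>0$ and all $n$, which is automatic if $g\ge0$. Then $|u_n(x)|\le Ke^{gn-\mu x}$ for all $n$ and all $x\ge0$. If the orbit does not escape to $+\infty$, it suffices to assume $g>\Lambda_+(\mu)$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Let $\tilde\psi$ be $\psi$ multiplied by a cut-off equal to $0$ on $(-\infty,0]$ and to $1$ on $[1,\infty)$. Then $\|\tilde\psi\|_{(\mu)}\le\|\psi\|_w$. By Proposition \ref{disp}, for large $k$,
\[
|Q_+^k\tilde\psi(x)|\le\tfrac12e^{kg}\|\psi\|_w\,w(x)\qquad(x\ge0).
\]
By Lemma \ref{basic}(ii) and \eqref{tail}, $|Q^k\psi(x)-Q_+^k\tilde\psi(x)|\le\frac12e^{kg}\|\psi\|_w\,w(x)$ for large $x$.

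(ii) Take $\mu_-=m$. For $x\le R$ we have $|u_{n+k}(x)|\le Ke^{g(n+k)}w(x)$. Together with (i), this gives
\[
\|u_{n+k}\|_w\le\max\{e^{kg}\|u_n\|_w,\ Ke^{g(n+k)}\},
\]
and the bound follows by induction.

If $g>\Lambda_+(\mu)$, the proof of (i) applies to $L$ in place of $Q$, with a slightly smaller $g$. If the orbit does not escape, Lemma \ref{basic}(iii) transfers this estimate to $Q^ku_n(x)$ for large $x$, uniformly in $n$. The same induction then applies.
\end{proof}

\subsection{The bilateral limit case}

Call the right end \emph{outgoing} if $b^0_+>0$, and the left end \emph{outgoing} if $a^0_-<0$. An end that is not outgoing is \emph{incoming}. Put $\gamma_\pm=\min H_\pm$ at an outgoing end and $\gamma_\pm=-\infty$ at an incoming end. Define
\begin{equation}\label{gstar}
\gamma^*=\min\{0,\ \max\{\kappa,\gamma_+,\gamma_-\}\}.
\end{equation}
If the limiting speeds are linearly determined, then $H_\pm=\Lambda_\pm$, and $\gamma^*=\min\{0,\kappa\}$ by Lemma \ref{LD}. In general, $\gamma_\pm$ accounts for the tail of a pushed front moving away from the origin.

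\begin{thm}\label{rate}
The limit $\gamma(\varphi)=\lim_n\frac1n\log|u_n(x)|$ exists, does not depend on $x$, and equals either $\gamma^*$ or $0$. Moreover, $\gamma(t\varphi)=\gamma^*$ for all small $t>0$. If $Q\le L$ on $C_B$, then $\gamma(\varphi)=\gamma^*$.
\end{thm}

\begin{proof}
\emph{Step 1: $\Phi(0)\ge\gamma^*$.} We know that $\Phi(0)\ge\min\{0,\kappa\}$. Suppose that the right end is outgoing. If $a_+\le0$, then $\Phi(0)=0$ by Lemma \ref{Phi}(iii). If $a_+>0$, then $\Phi(a_+)=0$, and \eqref{legs} with $s=0$ and $s_1=a_+$ gives
\[
\Phi(0)\ge\min\{0,\min_\mu\max\{a_+\mu,\Lambda_+(\mu)\}\}\ge\min\{0,\gamma_+\}.
\]
The last inequality holds because the inner maximum equals $H_+(\mu)$ for $\mu\le0$ and is positive for $\mu>0$. The left end is treated in the same way. This proves the theorem when $\gamma^*=0$, so from now on let $\gamma^*<0$.

\emph{Step 2: a contraction.} Let $\mu_\pm$ minimize $H_\pm$ at an outgoing end and $\Lambda_\pm$ at an incoming end. These minima are at most $\gamma^*$, by \eqref{gstar} and Lemma \ref{LD}. If the right end is outgoing, then $H_+\ge0$ on $[0,\infty)$, so $\mu_+<0$. If it is incoming, then $\Lambda_+>0$ on $(-\infty,0]$, so $\mu_+>0$. Thus the weight \eqref{weight} grows exponentially at outgoing ends and decays exponentially at incoming ends.

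Let $E_R$ be the real line with the half-line $\{\pm x>R\}$ removed at each outgoing end. We claim that for each $g\in(\gamma^*,0)$ there are $k$, $R$ and $\delta>0$ such that
\begin{equation}\label{contract}
\|Q^k\psi\|_w\le e^{kg}\|\psi\|_w\qquad\text{whenever $\psi\in C_B$ and $|\psi|\le\delta$ on }E_R .
\end{equation}
Indeed, by Lemma \ref{radius}, $\|L^k\psi\|_w\le\frac12e^{kg}\|\psi\|_w$ for large $k$. For such $k$, Lemma \ref{upper}(i) gives the required pointwise bound outside some $E_{R_0}$. On $E_{R_0}$ the bound follows from Lemma \ref{basic}(iii), if $R$ is large and $\delta$ is small.

Since $w$ is bounded on $E_R$, \eqref{contract} applies whenever $\|\psi\|_w$ is small. So there is $\delta^*>0$, independent of $\varphi$, such that $\|u_n\|_w\to0$ as soon as $\|u_n\|_w<\delta^*$ for one $n$. In that case \eqref{contract} eventually applies for every $g$, and hence
\begin{equation}\label{decay}
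\|u_n\|_w\le K_ge^{gn}\qquad\text{for every }g>\gamma^* .
\end{equation}
With Step 1 this gives $\gamma(\varphi)=\Phi(0)=\gamma^*$. This case occurs for small multiples of $\varphi$. By Lemma \ref{radius}, it always occurs if $Q\le L$.

\emph{Step 3: if $\|u_n\|_w\ge\delta^*$ for all $n$, then $\Phi(0)=0$.} Suppose first that the right end is incoming, that $b_+>0$, and that the orbit escapes to $+\infty$. Then $a_+<0$, and Lemma \ref{Phi}(iii) gives $\Phi(0)=0$. The mirror case is the same.

In all other cases, at each incoming end either $H_\pm(\mu_\pm)\le0$ or the orbit does not escape. Lemma \ref{upper}(ii) then gives $\|u_n\|_w\le K_\eps e^{\eps n}$ for every $\eps>0$. Fix $g,k,R,\delta$ as in \eqref{contract}, and let $\eta>0$ be small.

For every large $n$ there are $n'\in[(1-\eta)n,n]$ and $y\in E_R$ with $|u_{n'}(y)|>\delta$. Otherwise \eqref{contract} would apply throughout this time interval, and the norm would fall to $K_\eps e^{\eps n+g(\eta n-2k)}$. This is less than $\delta^*$ when $\eps<|g|\eta$ and $n$ is large. Since $\delta<K_\eps e^{\eps n}w(y)$ for every $\eps$, and $w$ decays exponentially in $E_R$, we have $|y|\le\eta n$ for large $n$. By Lemma \ref{harnack}(i), $\lo{u_{n'}}_y$ is bounded below. Lemma \ref{Phi}(i) now gives $\Phi(0)\ge-K\eta$. As $\eta$ is arbitrary, $\gamma(\varphi)=\Phi(0)=0$.
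\end{proof}

For $\gamma\le0$, define
\begin{align*}
a_+(\gamma)&=\max\Big\{0,\ \min\Big\{a_+,\ \sup_{\mu<0}\frac{\max\{\gamma,\Lambda_+(\mu)\}}{\mu}\Big\}\Big\},\\
b_-(\gamma)&=\min\Big\{0,\ \max\Big\{b_-,\ \inf_{\mu>0}\frac{\max\{\gamma,\Lambda_-(\mu)\}}{\mu}\Big\}\Big\}.
\end{align*}
Note that $a_+(0)=b_-(0)=0$. Now let $\gamma=\gamma(\varphi)$, and put
\begin{align*}
\Sigma_+&=(a_+(\gamma),b_+)&&\text{if $b_+>0$ and the orbit escapes to $+\infty$},\\
\Sigma_-&=(a_-,b_-(\gamma))&&\text{if $a_-<0$ and the orbit escapes to $-\infty$},
\end{align*}
with $\Sigma_\pm=\emptyset$ otherwise. Let $\Sigma$ be $\Sigma_-\cup\Sigma_+$, with the point $0$ added if $\gamma=0$. The next theorem is our main result.

\begin{thm}\label{main}
Assume {\bf(A1)--(A5)} and {\bf(SS)}, and let $\varphi\in C_B\setminus\{0\}$ have compact support. Then the following hold.
\begin{itemize}
\item[\rm(i)] For every compact $J\subset\Sigma_\pm$, $\liminf_n\min_{x\in nJ}\lo{u_n}_x>0$. Under {\bf(LP)}, $\max_{x\in nJ}|u_n(x)-r_\pm^*|\to0$.
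\item[\rm(ii)] For every $\eps>0$, $\sup\{|u_n(x)|:\operatorname{dist}(x/n,\Sigma)\ge\eps\}\to0$.
\item[\rm(iii)] The orbit escapes to $+\infty$ if $b^0_+>0$, and does not if $b_+<0$. The mirror statements hold at $-\infty$. In particular, $\Sigma$ does not depend on $\varphi$ when $Q\le L$.
\end{itemize}
\end{thm}

\begin{proof}
(i) By Lemma \ref{Phi}(iv), it suffices to show that $\Phi(s)=0$ for $s\in\Sigma_+$. If $s\ge a_+$, this is Lemma \ref{Phi}(iii). Let $s<a_+$. Since $s>a_+(\gamma)$, we have $\max\{\gamma,\Lambda_+(\mu)\}>\mu s$ for $\mu<0$. Since $s<b_+^0$, we have $\Lambda_+(\mu)>\mu s$ for $\mu\ge0$. As $\Phi(0)=\gamma$, inequality \eqref{legs} with $s_1=0$ gives $\Phi(s)=0$.

Next let $n_j\to\infty$ and $x_j\in n_jJ$. Along a subsequence, the functions $T_{-x_j}u_{n_j+i}$, $i\in\mathbb Z$, converge to a two-sided orbit of $Q_+$. This orbit has a positive lower bound, by the first part applied to a neighbourhood of $J$. Under (LP) it equals $r_+^*$.

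(ii) Let $s>\max\{0,b_+\}$. Choose $\mu>0$ with $\Lambda_+(\mu)=b_+^0\mu$, so that $H_+(\mu)=b_+\mu$, and choose $g$ with $\max\{0,b_+\mu\}<g<s\mu$. By Lemma \ref{upper}(ii), $u_n\to0$ uniformly for $x\ge sn$. If the orbit does not escape to $+\infty$, the same holds for every $s>0$, by definition.

Next let $0<s<a_+(\gamma)$, which forces $\gamma<0$. Then $s<a_+$, and there is $\mu<0$ with $\max\{\gamma,\Lambda_+(\mu)\}<\mu s$. So we can choose $g$ with $\max\{\gamma,H_+(\mu)\}<g<\mu s$. By \eqref{decay}, Lemma \ref{upper}(ii) applies, and it gives $|u_n(x)|\le Ke^{(g-\mu s)n}$ for $0\le x\le sn$.

Finally, if $\gamma<0$, then \eqref{decay} gives uniform decay for $|x|\le\eta n$ when $\eta$ is small. These cases and their mirror images prove (ii).

(iii) The first claim is in Lemma \ref{Phi}(iii). If $b_+<0$, then $H_+(\mu)<0$ for some $\mu>0$. Lemma \ref{upper}(ii) with $g=0$ gives $|u_n(x)|\le Ke^{-\mu x}$ for $x\ge0$. If $Q\le L$, then the limiting speeds are the linear ones and $\gamma=\gamma^*$, which gives the last claim.
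\end{proof}

The lower bound often extends up to the origin, as in \cite[Theorem 3.5(ii)]{YZ}.

\begin{thm}\label{origin}
We have $\inf_{n\ge1}\lo{u_n}_0>0$ in each of the following cases:
\begin{itemize}
\item[\rm(a)] $\kappa>0$;
\item[\rm(b)] the orbit escapes to an end at which $a_\pm<0<b_\pm$;
\item[\rm(c)] $\gamma^*<0=\gamma(\varphi)$ and $a_-b_+\ne0$.
\end{itemize}
Whenever this infimum is positive and $\Sigma_+\neq\emptyset$, for each $\eps>0$ the number $\lo{u_n}_x$ has a positive lower bound for $n\ge1$ and $0\le x\le(b_+-\eps)n$. Under {\bf(LP)}, $u_n(x)\to r_+^*$ as $x\to\infty$ in this region, uniformly in $n$.
\end{thm}

\begin{proof}
In case (a), use Lemma \ref{move}(b) with $g=0$. In case (b), if $0\in(a_\pm^0,b^0_\pm)$, then $\kappa>0$ by Lemma \ref{LD}. Otherwise use \eqref{nonlin} with $s=0$, followed by \eqref{crude}.

In case (c) we may assume that (b) fails. Then at each incoming end, either $H_\pm(\mu_\pm)<0$ or the orbit does not escape. Lemma \ref{upper}(ii), with $g=0$ and a slightly steeper exponent, shows that $|u_n(x)|/w(x)\to0$ at that end, uniformly in $n$. The same is clear at outgoing ends. Since $\|u_n\|_w\ge\delta^*$, the function $|u_n|$ is bounded below at some point of a fixed bounded interval. Lemma \ref{harnack}(i) and \eqref{crude} give the claim.

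For the second assertion, note that $\Sigma_+=(0,b_+)$. Choose $\sigma\ne0$ with $G_+(\sigma)>0$, and take $m$ and $R$ from Lemma \ref{move} with $g=0$. Choose $s\in\Sigma_+$, with $s<\sigma$ if $\sigma>0$. In view of Theorem \ref{main}, it suffices to bound $A_n(x)$ from below for large $n$ and $R\le x\le sn$.

Follow the points $(n-j,x-j\sigma)$ backward in time. If $\sigma>0$, they enter the strip $[R,R+\sigma]$. If $\sigma<0$, they come within bounded distance of the ray of slope $s$. In both cases this happens at a time comparable to $n$, and $A_{n-j}(x-j\sigma)$ is bounded below there. Lemma \ref{move} gives the lower bound for $A_n(x)$. Convergence follows as in Theorem \ref{main}(i).
\end{proof}

\section{Continuous-time systems}

Let $\{Q_t\}_{t\ge0}$ be a semigroup of maps on $C_B$, and let $t_0>0$.

\begin{thm}\label{cont}
Assume that $Q=Q_{t_0}$ satisfies {\bf(A1)--(A5)} and {\bf(SS)}, and that $|Q_t\psi(x)|\le K\|\psi\|_{x,1}$ for all $t\in[0,t_0]$ and $\psi\in C_B$. Then the large-time conclusions of Theorems \ref{main} and \ref{origin} hold with $u_n$ replaced by $Q_t\varphi$ and $n$ by $t/t_0$.
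\end{thm}

\begin{proof}
Let $n=\lfloor t/t_0\rfloor\ge3$. Then
\[
|Q_t\varphi(x)|\le K\|u_n\|_{x,1},\qquad|u_n(x)|\le K\|Q_{t-t_0}\varphi\|_{x,1}.
\]
The first inequality transfers the convergence to zero. By the second, if $|u_n(x)|\ge\delta$, then $|Q_{t-t_0}\varphi(y)|\ge\delta/K$ at some $y$ within bounded distance of $x$. Since $Q_{t-t_0}\varphi\in Q^2[C_B]$, Lemma \ref{harnack}(i) and (A4)(i) give a lower bound for $\lo{Q_t\varphi}_x$. For convergence to $r_\pm^*$, apply (LP) to limits of $T_{-x_j}Q_{t_j+it_0}\varphi$, $i\in\mathbb Z$.
\end{proof}

\begin{rem}
If a nonautonomous system becomes autonomous in the variable $x-ct$, Theorem \ref{cont} applies in that variable, and the spreading set in the original frame is $c+\Sigma/t_0$. For a time-periodic system, the results of Section 3 can be applied to the period map.
\end{rem}

\section{Applications}

\subsection{A delayed equation in a shifting habitat}

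Let $d,\rho,\tau>0$ and $c\ge0$, and consider
\begin{equation}\label{delay}
u_t=du_{xx}-\rho u+\rho f(x-ct,u(t-\tau,x)).
\end{equation}
We assume the following.
\begin{itemize}
\item[(F1)] $f:\R\times[0,B]\to[0,B]$ and $f_u$ are continuous, and $f(z,\cdot)\to f_\pm$ in $C^1[0,B]$ as $z\to\pm\infty$. The functions $f(z,\cdot)$ and $f_\pm$ vanish exactly at $u=0$.
\item[(F2)] $f_\pm'(0)>1$, and $f_\pm\circ f_\pm$ has exactly one fixed point $u^*_\pm$ in $(0,B]$.
\item[(F3)] Each of $f_\pm$ either satisfies $f_\pm(u)\le f_\pm'(0)u$, or is nondecreasing with $f_\pm'(u_\pm^*)<1$.
\end{itemize}
These conditions hold for the equation of \cite[Theorem 5.1]{YZ} when $f_u$ is continuous. That theorem determines the rightward speed only for $c<c_+^*$.

Let $\lambda_\pm(\mu)$ be the real root of $\lambda=d\mu^2-\rho+\rho f'_\pm(0)e^{-\lambda\tau}$, and let $c^0_\pm=\min_{\mu>0}\lambda_\pm(\mu)/\mu$. Let $c^*_\pm\ge c_\pm^0$ be the spreading speed of the equation with nonlinearity $f_\pm$. Let $\kappa_c$ be the exponential growth rate, along $x=ct$, of the solution of the linearization of \eqref{delay} at zero with datum $h$. Define $\hat c$ by \eqref{chat}.

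\begin{thm}\label{appl}
For every continuous, nonzero, compactly supported datum $\varphi$ with values in $[0,B]$, there is a number $c^*(\varphi)\in\{\hat c,\ c,\ \max\{c,c_+^*\}\}$ with the following property. For each $\eps>0$, as $t\to\infty$,
\begin{align*}
u(t,x)&\to0&&\text{uniformly for }x/t\notin(-c_-^*-\eps,\ c^*(\varphi)+\eps),\\
u(t,x)&\to u_-^*&&\text{uniformly for }-c_-^*+\eps\le x/t\le\min\{c,c^*(\varphi)\}-\eps,\\
u(t,x)&\to u_+^*&&\text{uniformly for }c+\eps\le x/t\le c^*(\varphi)-\eps .
\end{align*}
In addition, the following hold.
\begin{itemize}
\item[\rm(i)] If $c<c_+^0$, then $c^*(\varphi)=c_+^*$.
\item[\rm(ii)] $\hat c<c$ if and only if $\kappa_c<0$ and $c>c_-^*$. In this case $c^*(\alpha\varphi)=\hat c$ for all small $\alpha>0$.
\item[\rm(iii)] If $f(z,u)\le f_u(z,0)u$ and $c\ge c_+^0$, then $c^*(\varphi)=\hat c$.
\end{itemize}
\end{thm}

\begin{proof}
The function $v(t,z)=u(t,z+ct)$ solves
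\[
v(t)=S(t)v(0)+\rho\int_0^tS(t-s)f\big(\cdot,v(s-\tau,\cdot+c\tau)\big)\,ds,
\]
where $S(t)$ is generated by $d\partial_{zz}+c\partial_z-\rho$. Take $M=[-\tau,0]$ and $t_0=3\tau$. Let $Q$, $Q_\pm$, $L$ and $L_\pm$ be the time-$t_0$ maps of this equation, of its limits, and of their linearizations.

\emph{Verification of {\rm(A1)--(A5)}.} The Gaussian kernel gives $\|S(t)\psi\|_{x,m}\le K\|\psi\|_{x,m}$ for $t\le t_0$. The method of steps then gives the inequalities in (A1) and in Theorem \ref{cont}. Equicontinuity follows from the smoothing property of $S(t)$.

Assumptions (A2) and (A3) follow in the same way by subtracting the integral equations. For (A2), use $|f(z,u)-f_\pm(u)|\le\omega(z)u$ with $\omega$ bounded and $\omega(\pm\infty)=0$, together with \eqref{tail}. For (A3), use $f(z,u)-f_u(z,0)u=o(u)$, uniformly in $z$.

The inequality $v(t)\ge S(t)v(0)$ gives (A4)(i). For each of the six maps, the solution is positive everywhere for $t>\tau$, unless $v(0)$ and the source term on $[0,\tau]$ both vanish. In that case the solution is zero for $t\ge0$. For a nonzero datum this can happen only for $L$. This gives (A4)(ii). Finally, $\Lambda_\pm(\mu)=t_0(\lambda_\pm(\mu)-c\mu)$ and $\kappa=t_0\kappa_c$, and (A5) follows from $f'_\pm(0)>1$.

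\emph{Verification of {\rm(SS)}.} The first option in (F3) gives case (K) of Proposition \ref{suff}. Under the second option, $Q_\pm$ is monotone. The solutions starting from small constants increase to $u_\pm^*$, and the solution starting from $B$ decreases to $u_\pm^*$. The linearization at $u_\pm^*$ decays in the supremum norm, so its time-$kt_0$ map has norm at most $1/4$ for some $k$.

The difference of two solutions solves a linear equation with a bounded coefficient. As $\eta\to0$ in (M), this coefficient tends locally uniformly to $f_\pm'(u_\pm^*)$. Hence (M) holds. Under both options, the limiting equations are symmetric in the original frame, so
\[
a_\pm=-t_0(c_\pm^*+c),\qquad b_\pm=t_0(c_\pm^*-c).
\]

\emph{Verification of {\rm(LP)}.} We drop the signs. A two-sided orbit with a positive lower bound gives an entire solution with $I=[p_0,p_1]=[\inf v,\sup v]\subset(0,B]$. The integral equation implies $I\subset f(I)$. By (F2), $f(u)>u$ and $f(f(u))>u$ on $(0,u^*)$, while $f(u)<u$ on $(u^*,B]$.

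If $p_1>u^*$, then $p_1=f(p)$ for some $p\in I$ with $p<u^*$. If $p_0<u^*$, then $p_0=f(q)$ for some $q\in I$ with $q>u^*$. Each of these cases implies the other, so both occur unless $I=\{u^*\}$. If they occur, then $f(p')=q$ for some $p'\in[p,u^*)$. This gives $f(f(p'))=p_0\le p'$, a contradiction.

\emph{Conclusion.} Since $c\ge0$, the left end is outgoing and $a_+<0$. The right end is outgoing exactly when $c<c_+^0$, and then $\kappa>0$. Also $\gamma_-<0$ exactly when $b_-<0$. Hence $\gamma^*<0$ if and only if $\kappa_c<0$ and $c>c_-^*$. By \eqref{chat}, this is equivalent to $\hat c<c$. In this case $\max\{\gamma^*,H_-\}=\max\{\kappa,H_-\}$, so
\[
b_-(\gamma^*)=\inf_{\mu>0}\frac{\max\{\kappa,H_-(\mu)\}}\mu=t_0(\hat c-c).
\]
There are three possibilities. If $\Sigma_+\ne\emptyset$, then $\gamma=0$ by Theorem \ref{origin}(b), and $c^*(\varphi)=c_+^*$. If $\Sigma_+=\emptyset$ and $\gamma=0$, then $c^*(\varphi)=c$. If $\gamma<0$, then $c^*(\varphi)=\hat c$. All the statements now follow from Theorems \ref{rate}, \ref{main} and \ref{cont}.
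\end{proof}

\subsection{Asymptotically homogeneous reaction-diffusion systems}

Let $D$ be a diagonal matrix with positive diagonal entries, let $c\ge0$, and consider
\begin{equation}\label{system}
u_t=Du_{xx}+f(x-ct,u),\qquad u\in[0,B]\subset\R^N .
\end{equation}
We write $s(A)$ for the largest real part of an eigenvalue of $A$, and assume the following.
\begin{itemize}
\item[(C1)] $f$ and $f_u$ are continuous, $f(z,0)=0$, and $f(z,\cdot)\to f_\pm$ in $C^1[0,B]$ as $z\to\pm\infty$. Moreover, $f_i\ge0$ when $u_i=0$, and $f_i\le0$ when $u_i=B_i$.
\item[(C2)] $f_\pm'(0)$ is irreducible and $s(f_\pm'(0))>0$. The maps $F=f_\pm$, and $F=f(z_0,\cdot)$ for some $z_0$, have this property: if $u\neq0$ has a zero component, then $u_i=0<F_i(u)$ for some $i$.
\item[(C3)] Each of $f_\pm$ either satisfies $f_\pm(u)\le f_\pm'(0)u$, or is cooperative with exactly one nonzero zero $u_\pm^*$ and $s(f_\pm'(u^*_\pm))<0$.
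\end{itemize}
For cooperative $f$, the second part of (C2) follows from the first. This class contains the systems of \cite[Theorem 5.2]{YZ}, where $c=0$, when $f_u$ is continuous. It also allows non-cooperative KPP systems of the kind studied by Girardin \cite{Gi} in homogeneous media. Put $\lambda_\pm(\mu)=s(\mu^2D+f_\pm'(0))$, and define $c^0_\pm$, $c_\pm^*$, $\kappa_c$ and $\hat c$ as before.

\begin{thm}\label{sys}
Theorem \ref{appl} holds for \eqref{system}, with convergence to $u_\pm^*$ replaced by a positive lower bound for every component. Convergence holds as well if $f_\pm$ is cooperative with exactly one nonzero zero $u^*_\pm$.
\end{thm}

\begin{proof}
Take $M$ to be a point and $t_0=1$, and pass to the variable $z=x-ct$. The set $C_B$ is invariant by (C1). Assumptions (A1)--(A3) follow as before, with Gronwall's inequality in place of the method of steps.

Since $f_i(z,u)\ge-Ku_i$, (A4)(i) holds, and a component that is nonzero at some time is positive everywhere at later times. If some components vanished identically on a time interval while the others were positive, then (C2) would be violated at $z_0$. The same argument applies to $Q_\pm$. It applies to $L$ and $L_\pm$ too, because $f_u(z,0)$ is cooperative and is irreducible for large $|z|$. Thus (A4) holds, and (A5) follows from (C2).

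The first option in (C3) gives case (K). Now let $f_\pm$ be cooperative with one nonzero zero. The solutions of $u'=f_\pm(u)$ starting from small multiples of the Perron vector of $f_\pm'(0)$ increase to $u_\pm^*$, and the solution starting from $B$ decreases to $u_\pm^*$. This gives (LP). If also $s(f_\pm'(u_\pm^*))<0$, then (M) follows as in the proof of Theorem \ref{appl}. The concluding part of that proof is unchanged.
\end{proof}

For \eqref{model} we have $\lambda_\pm(\mu)=\mu^2+r_\pm$ and $\kappa_c=r_0-c^2/4$. In the KPP case, Theorem \ref{sys} therefore reduces to \eqref{known}. Our last result shows that the three alternatives are all needed in general.

\begin{prop}\label{three}
Let $p:\R\to[0,\infty)$ be continuous, with $p(-\infty)=0$ and $p(+\infty)=8$, and let $2<c<5/2$. For the equation
\[
u_t=u_{xx}+u(1-u)\big(1+p(x-ct)u\big),
\]
each of $2$, $c$ and $5/2$ is the rightward spreading speed of some solution with compactly supported datum in $[0,1]$.
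\end{prop}

\begin{proof}
Conditions (C1)--(C3) hold with $B=1$. We have $c_\pm^0=c_-^*=2$, and $c_+^*=5/2$ by Hadeler and Rothe \cite{HR}. Also $\kappa_c=1-c^2/4<0$. Taking $\mu=1$ in \eqref{chat} shows that $\hat c=2$. So every speed is $2$, $c$ or $5/2$.

By the proof of Theorem \ref{rate}, the speed is $2$ exactly when $\|u_n\|_w<\delta^*$ for some $n$. Fix $s\in(0,b_+)$ and a small $\delta$, and take $R$ from \eqref{nonlin}. By \eqref{nonlin} and Theorem \ref{sys}, the speed is $5/2$ exactly when $\lo{u_n}_x>\delta$ for some $n\ge0$ and some $x\ge R$.

A small datum $\varphi_0$ satisfies the first condition, and a datum $\varphi_1$ equal to $1$ on $[R-2,R+2]$ satisfies the second. By (A1), both conditions are open along the segment $(1-\theta)\varphi_0+\theta\varphi_1$, $\theta\in[0,1]$. They exclude each other and the segment is connected, so some datum satisfies neither. Its speed is $c$.
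\end{proof}

\end{document}
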